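# A short proof of the convergence and rate theorems for the squeezed Arimoto–Blahut algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu showed that the Arimoto–Blahut algorithm for channel capacity can be "squeezed" without losing monotone convergence, and that more squeezing never worsens the rate of convergence. We give a short, self-contained proof of both results. Convergence follows from one telescoping inequality. The rate comparisons follow by inspection from a Rayleigh quotient formula, in which squeezing only multiplies the quotient by a scalar and shrinks its denominator.

## 1. Known results and what is new

The Arimoto–Blahut algorithm [1, 2] computes the capacity of a discrete memoryless channel. Yu [3] introduced a version with two vector parameters $r,f$ and proved four theorems about it. In the numbering of the arXiv version, they are:

- **Theorem 1:** monotone convergence. It is deduced from the alternating minimization theorem of Csiszár and Tusnády [4].
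- **Theorem 2:** a formula for the Jacobian at an interior limit. It is computed entry by entry, through an auxiliary matrix of posterior probabilities.
- **Theorem 3:** comparison of rates as $f$ varies. The proof uses Theorem 2, a symmetrization and the Perron–Frobenius theorem.
- **Theorem 4:** comparison of rates as $r$ varies. This is the hardest part. The proof uses Theorem 3 and a reduction, whose details are omitted, to comparison with $r=0$. It then takes a matrix square root and analyzes, in two cases, an eigenvector of a nonsymmetric rank-one perturbation.

Later work on the unsqueezed algorithm includes an analysis of its Jacobian at boundary optima [5] and, for rate–distortion, a spectral analysis in the Fisher inner product [6]. I know of no other proof of Yu's comparison theorems.

**What is new.** We prove all four theorems at full strength. The main simplification is the formula (★) below. It comes from differentiating the logarithm of the update and pairing the result with vectors of sum zero. This pairing removes both the normalizing constant and the rank-one term introduced by squeezing. Yu's Theorems 3 and 4 are then visible in the formula, and none of the intermediate steps listed above is needed. Besides calculus, we use only the log-sum, Pinsker and Cauchy–Schwarz inequalities and the spectral theorem.

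**Credit for the ingredients.** The convergence proof adapts Arimoto's telescoping argument [1], in the form familiar from Bregman proximal methods [7, 8]. For that view of the Arimoto–Blahut algorithm, see [9, 10]. Expressing a rate as a ratio of two information forms is classical for the EM algorithm [11, 12]. Yu [13] used that principle, with shifted weights, to compare squeezed EM algorithms for mixtures, and contrasted it with the eigenvalue calculations used for capacity. Formula (★) gives an equally direct comparison for capacity.

## 2. Statement

Vectors are rows, and $x_+=\sum_i x_i$. Inequalities, logarithms and quotients of vectors are taken coordinatewise. Put
$$H(x)=-\sum_i x_i\log x_i,\qquad D(x\|y)=\sum_i x_i\log\frac{x_i}{y_i},$$
where terms with $x_i=0$ vanish. The log-sum inequality says that $D(x\|y)\ge x_+\log(x_+/y_+)$ for nonnegative $x,y$. Pinsker's inequality says that $D(x\|y)\ge\frac12\|x-y\|_1^2$ for probability vectors.

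### The iteration

Let $V$ be an $m\times n$ stochastic matrix with rows $V_i$, where $m\ge2$. Let $c,r\in\mathbb R^m$ and $f\in\mathbb R^n$, with $r\ge0$, $r_+<1$ and $f\ge0$. Put $s(p)=pV+f$. Discard any column in which both $V$ and $f$ vanish, so that $s(p)>0$ whenever $p>0$.

Yu's Problem I is to maximize
$$F(p)=H(s(p))+\sum_i p_i\bigl(c_i-H(V_i)\bigr)-H(f)$$
over $\Omega(r)=\{p:\ p\ge r,\ p_+=1\}$. His Algorithm III starts from any positive $p^0\in\Omega(r)$ and iterates $p^{t+1}=M(p^t)$, where
$$M(p)_i=\max\{r_i,\ \alpha\,p_ie^{z_i(p)}\},\qquad z_i(p)=c_i+D(V_i\|s(p)).\tag{1}$$
Here $\alpha=\alpha(p)>0$ is the unique number for which $M(p)_+=1$. All iterates are positive.

If the iterates converge to a point $p^*>r$, let $R$ be the Jacobian there, so that $M(p^*+u)=p^*+uR+o(\|u\|)$. The *rate* $\rho$ is the spectral radius of $R$. A smaller rate means faster convergence.

### Squeezing a channel

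Let $W$ be an $m\times n$ stochastic matrix with no zero column and with rows not all equal. Its capacity $C$ is the maximum over probability vectors $q$ of
$$I(q)=H(qW)-\sum_iq_iH(W_i).$$
For $r,f$ as above, put
$$\lambda=\frac{1+f_+}{1-r_+},\qquad a=\frac r{1-r_+},\qquad g=\lambda rW+f,$$
and choose
$$V_i=\lambda W_i-g,\qquad c_i=H(V_i)-\lambda H(W_i).\tag{2}$$
Note that $\lambda=1+g_+$, so each row of $V$ sums to one. The pair $(r,f)$ is *admissible* if $V\ge0$.

A point $p\in\Omega(r)$ represents the input distribution $q=(p-r)/(1-r_+)$. The *output* $\hat q$ of the algorithm is the distribution represented by $\lim p^t$. The pair $(0,0)$ gives the original Arimoto–Blahut algorithm.

**Theorem** (Yu [3, Theorems 1–4]).

1. *For any $V,c,r,f$ as above, $p^t$ converges to a maximizer $p^*$ of $F$ on $\Omega(r)$, and $F(p^t)\nearrow F(p^*)$. For an admissible squeezing of $W$, the output $\hat q$ achieves capacity.*

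2. *If $p^*>r$, the eigenvalues of $R$ lie in $[0,1]$, and*
$$R=\mathrm{Id}-V\Psi,\qquad \Psi_{ji}=\frac{p_i^*(V_{ij}+f_j)}{s_j(p^*)}.$$

*In parts 3 and 4, consider admissible squeezings of $W$ with the same output $\hat q>0$.*

3. $\rho(r,f)=(1+f_+)\,\rho(r,0)-f_+$.

4. *If $g_+\ge g'_+$ and $a\ge a'$, then $\rho(r,f)\le\rho(r',f')$. In particular, $\rho(r,f)\le\rho(0,0)$.*

The interior and common-output hypotheses are those of [3, Section V]. Yu's Theorem 4 is the case $g=g'$ of part 4.

Parts 3 and 4 will follow from the formula
$$\boxed{\ \rho(r,f)=1-\lambda\,\mu(a),\qquad 
\mu(a)=\min_{u\ne0,\ u_+=0}\ \frac{\sum_j (uW)_j^2/(\hat qW)_j}{\sum_i u_i^2/(\hat q_i+a_i)}.\ }\tag{★}$$

## 3. Proof

### Convergence

Fix a positive $p\in\Omega(r)$, and write $p'=M(p)$ and $z=z(p)$. For $x\in\Omega(r)$, let $d(x)=D(s(x)\|s(p))$. Substituting $H(s(x))=-s(x)\cdot\log s(p)-d(x)$ into $F$ gives the identity in
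$$F(x)=x\cdot z-d(x)+D(f\|s(p)),\qquad 0\le d(x)\le D(x\|p).\tag{3}$$
Both bounds are the log-sum inequality. For the lower bound, note that $s(x)_+=s(p)_+$. For the upper bound, apply it to $(f_j,x_1V_{1j},\dots,x_mV_{mj})$ and $(f_j,p_1V_{1j},\dots,p_mV_{mj})$, and sum over $j$.

By (1), the number $\log(p_i'/p_i)-z_i-\log\alpha$ is nonnegative. It is zero unless $p_i'=r_i$, and in that case $x_i\ge p'_i$. Its product with $x_i-p_i'$ is therefore nonnegative. Summing over $i$ and using $(x-p')_+=0$ gives
$$(x-p')\cdot z\le(x-p')\cdot\log(p'/p).$$
Together with (3), this yields
$$\begin{aligned}
F(x)-F(p')&=(x-p')\cdot z-d(x)+d(p')\\
&\le(x-p')\cdot\log(p'/p)+D(p'\|p)\\
&=D(x\|p)-D(x\|p').
\end{aligned}\tag{4}$$

Taking $x=p$ shows that $F(p^t)$ is nondecreasing. Taking $x$ to be a maximizer and summing (4) over the first $t$ steps then gives
$$0\le F(x)-F(p^t)\le D(x\|p^0)/t.\tag{5}$$
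Let $p^*$ be a subsequential limit of $p^t$. It is a maximizer by (5), so $D(p^*\|p^t)$ is nonincreasing by (4). This divergence tends to zero along the subsequence, hence along the whole sequence. By Pinsker's inequality, $p^t\to p^*$.

For a squeezed channel, the definitions give
$$p=(1-r_+)(q+a),\qquad s(p)=\lambda(p-r)W=\lambda(1-r_+)\,qW.\tag{6}$$
Substitute these into $F(p)=H(s(p))-\lambda\sum_ip_iH(W_i)-H(f)$. Since $\lambda(1-r_+)=1+f_+$, we get $F(p)=(1+f_+)I(q)+\text{constant}$. Thus $\hat q$ achieves capacity, and part 1 is proved.

### The rate

Suppose $p^*>r$, and write $s^*=s(p^*)$. On positive vectors, define the smooth map
$$N(p)_i=p_ie^{z_i(p)}/Z(p),\qquad Z(p)=\sum_kp_ke^{z_k(p)}.$$
We have $M(p)=N(p)$ whenever either side is $>r$. Hence $p^{t+1}=N(p^t)$ for large $t$, so $N(p^*)=p^*$ and $M=N$ near $p^*$. Since $N(p)_+=1$, the Jacobian $R$ maps $\mathbb R^m$ into
$$T=\{u:\ u_+=0\}.$$
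Its eigenvalues are therefore $0$ and those of its restriction to $T$.

Differentiate $\log N_i=\log p_i+z_i-\log Z$ at $p^*$ in a direction $u\in\mathbb R^m$:
$$\frac{(uR)_i}{p_i^*}=\frac{u_i}{p_i^*}-\sum_jV_{ij}\frac{(uV)_j}{s_j^*}-\gamma(u).\tag{7}$$
Here $\gamma(u)$ is the derivative of $\log Z$, and does not depend on $i$. For $v\in T$, multiply (7) by $v_i$ and sum. The term $\gamma(u)$ drops out, leaving
$$A(uR,v)=A(u,v)-B(u,v),$$
where
$$A(u,v)=\sum_i\frac{u_iv_i}{p_i^*},\qquad B(u,v)=\sum_j\frac{(uV)_j(vV)_j}{s_j^*}.$$
So $R$ is self-adjoint on $T$ for the inner product $A$.

By Cauchy–Schwarz and $p^*V\le s^*$,
$$(uV)_j^2\le s_j^*\sum_iV_{ij}\,u_i^2/p_i^*.$$
Dividing by $s_j^*$ and summing gives $0\le B(u,u)\le A(u,u)$. By the spectral theorem, the eigenvalues of $R$ lie in $[0,1]$, and
$$\rho=1-\min_{u\in T\setminus\{0\}}\frac{B(u,u)}{A(u,u)}.\tag{8}$$

For a squeezed channel, (2) gives $uV=\lambda uW$ for $u\in T$. With (6), we obtain
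$$A(u,u)=\frac1{1-r_+}\sum_i\frac{u_i^2}{\hat q_i+a_i},\qquad 
B(u,u)=\frac\lambda{1-r_+}\sum_j\frac{(uW)_j^2}{(\hat qW)_j}.$$
Thus (8) is exactly (★).

### The comparisons

Passing from $(r,0)$ to $(r,f)$ leaves $a$ unchanged and multiplies $\lambda$ by $1+f_+$. By (★), it multiplies $1-\rho$ by $1+f_+$. This is part 3.

Increasing $a$ can only decrease the denominator in (★), and it leaves the numerator unchanged. So $\mu(a)$ is nonnegative and nondecreasing in $a$. Since $\lambda=1+g_+$, part 4 follows.

### The matrix formula

The explicit form of $R$ was not needed above, but it also follows from (7). Multiply (7) by $p_i^*$ and sum over $i$. Using $(uR)_+=0$, $p^*V=s^*-f$ and $(uV)_+=u_+$, we find
$$\gamma(u)=\sum_j f_j(uV)_j/s_j^*.$$
With this value, (7) reads $uR=u-uV\Psi$. This completes part 2 and the proof. ∎

## 4. Complements

Nothing in this section is used in the proof above.

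**Yu's Algorithms I and II.** Let $b_j=\min_iW_{ij}$, so that $b_+<1$. The conditions $f\ge0$ and $V\ge0$ say that $\lambda rW\le g\le\lambda b$. For given $r\ge0$ and $\lambda>0$, such a $g$ with $g_+=\lambda-1$ exists exactly when
$$rW\le b,\qquad \frac1{1-r_+}\le\lambda\le\frac1{1-b_+}.\tag{9}$$
For sufficiency, choose $g$ on the segment from $\lambda rW$ to $\lambda b$. By (2) and (6), $z_i(p)$ equals $\lambda D(W_i\|qW)$ plus a term independent of $i$. So (1) is Yu's Algorithm II, and (9) is its full parameter range. Algorithm I is the case $r=0$. The theorem therefore covers both.

**An example.** Yu's Example 1 has rows $(0.7,0.2,0.1)$ and $(0.1,0.2,0.7)$, with $\hat q=(\frac12,\frac12)$. Taking $u=(1,-1)$ in (★) gives
$$\rho=1-\frac{1.8\,\lambda}{(\frac12+a_1)^{-1}+(\frac12+a_2)^{-1}}.$$
For $(\lambda,a)=(1,0)$, $(\frac53,0)$ and $(\frac53,(\frac16,\frac16))$, this equals $0.55$, $0.25$ and $0$. These are the three rates computed in [3].

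**The outputs need not be equal.** Suppose $I$ has two distinct maximizers $\hat q$ and $\hat q'$. Strict concavity of $H$ forces $(\hat q-\hat q')W=0$. Then (★) gives $\rho=1$ at every positive maximizer, for every admissible pair. So parts 3 and 4 hold whenever the outputs are positive.

**A bound at every step.** For any capacity-achieving $\hat q$, including one on the boundary, (5) and (6) give
$$C-I(q^t)\le\frac{D(\hat q+a\,\|\,q^0+a)}{\lambda t}.$$
For fixed $q^0>0$, this bound is nonincreasing in $\lambda$ and, by the log-sum inequality, in each $a_i$. The guarantee thus improves with the same parameters as the asymptotic rate.

**Optimal squeezing.** Yu asks for the best parameters when $m>2$. By (★) and (9), one should take $\lambda=1/(1-b_+)$ and maximize $\mu(a)$ over the polytope
$$\{a\ge0:\ aW\le(1+a_+)b\}.$$
This is a convex optimization problem. Indeed, for $u\neq0$, Cauchy–Schwarz gives
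$$\Bigl(\sum_i\frac{u_i^2}{\hat q_i+a_i}\Bigr)^{-1}=\min_{w:\ u\cdot w=1}\ \sum_i(\hat q_i+a_i)w_i^2 .$$
So $\mu$ is an infimum of affine functions of $a$, and hence is concave. The objective involves $\hat q$, so this characterizes the best parameters but does not give a rule for choosing them in advance.
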